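\documentclass{JHEP3}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Tachyon condensation on brane sphalerons of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{The sphaleron of $\phi^4$ theory on $\mathbb{M}^{p+1}\times S^1$ models an unstable $Dp$-brane. Its truncated tachyon potential was known to cancel the brane tension exactly only on the smallest circle, where the sphaleron profile vanishes. We obtain the condensate of every world-volume field in closed form, for every radius, and prove that the level expansion converges to complete cancellation uniformly in the radius. The largest uncanceled fraction of the tension at level $\ell$ is asymptotic to $\frac38\,\ell\,e^{-\pi\sqrt{\ell}}$. For any polynomial potential with a nondegenerate vacuum we prove that the expansion converges, never terminates, and has an exponent fixed by the complex singularities of the profile.}

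\begin{document}

\section{Introduction}

According to Sen's conjecture \cite{sen}, an unstable D-brane disappears when its open string tachyon condenses, so the depth of the tachyon potential must equal the brane tension. The first quantitative evidence came from the level truncation of string field theory \cite{ks,sz,bsz,mt,gr}, and Schnabl later established the equality for the bosonic string with an analytic solution \cite{schnabl}. The convergence of level truncation itself still rests, to our knowledge, on numerical evidence. Toy models allow a closer look. Zwiebach \cite{zw} found the exact condensate on the lump of $\phi^3$ theory and showed that its components at level $\ell$ fall off as $\sqrt\ell\,e^{-\pi\sqrt\ell}$. Minahan and Zwiebach \cite{mz} found a logarithmic potential for which only the tachyon condenses. De Smet and Raeymaekers \cite{dsr} computed the truncation error in a one-oscillator model with a factorized vertex.

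Unstable D-branes can also be viewed as sphalerons \cite{hhk}. The simplest sphaleron in field theory is that of $\phi^4$ theory on a circle \cite{ms,lmt}, whose length is parametrized by an elliptic modulus $k$. Brito \cite{brito} computed the potential of the five lightest fields on its world-volume. He found numerically that it cancels $74\%$ of the tension at $k^2=3/4$ and more than $99.99\%$ at $k^2=1/32$, and he showed that the cancellation is complete as $k\to0$. Brihaye and Hartmann \cite{bh} reproduced these numbers. They also reported that in the Abelian Higgs model a one-mode truncation matches the tension at isolated radii. The real-time decay of the $\phi^4$ sphaleron was studied in \cite{nq}. These works do not treat the condensation of the infinitely many heavier fields, and they give no estimate of the truncation error.

Here we solve this problem for all $0<k<1$. We compute the expectation value of every field, eqs.~(\ref{xi04}), (\ref{xi2}) and (\ref{xij}). From these we obtain explicit upper and lower bounds, eq.~(\ref{bounds}), on the part $\Delta_\ell$ of the tension $T_p$ that is left at the global minimum of the level $\ell$ potential. The ratio of the two bounds tends to one both at high level and on small circles. It follows that
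\be\label{main}
\sup_{0<k<1}\frac{\Delta_\ell}{T_p}=\frac38\,\ell\,e^{-\pi\sqrt\ell}\,[1+o(1)],\qquad \ell\to\infty .
\ee
Thus the cancellation becomes complete on all circles at once. The limit found in \cite{brito} is sharpened to $\Delta_\ell/T_p=\frac{11}{32}k^6+O(k^8)$ for five fields, and we give the corresponding law for every higher truncation. We then prove convergence, with the sharp exponent, for arbitrary polynomial potentials, where the spectrum cannot in general be solved. The convergence proof covers the $(\ell,2\ell)$ and $(\ell,3\ell)$ schemes used in string field theory.

Sec.~\ref{action} sets up the complete spectrum and the effective action, and Sec.~\ref{cond} computes the condensate. Sec.~\ref{level} treats the truncated potential, Sec.~\ref{poly} treats polynomial potentials, and Sec.~\ref{conclu} contains our conclusions.

\section{Effective action for the complete sphaleron spectrum}
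\label{action}

We take a real scalar on $\mathbb{M}^{p+1}\times S^1$, with world-volume coordinates $y^\mu$ and $x\sim x+L$. In mostly plus signature,
\be
S=-\int d^{p+1}y\left\{\frac12\int_0^L dx\,\partial_\mu\Phi\,\partial^\mu\Phi+\cE[\Phi]\right\},
\qquad
\cE[\Phi]=\int_0^L dx\left[\frac12\Phi'^2+V(\Phi)\right].
\ee
Until Sec.~\ref{poly} we set $V=\frac12(\Phi^2-1)^2$. The sphaleron is \cite{ms}
\be
\bar\Phi(x)=kb\,\sn(bx,k),\qquad b=\sqrt{\frac{2}{1+k^2}},\qquad L=\frac{4K}{b}>\sqrt2\,\pi .
\ee
We write $K,E$ for the complete elliptic integrals of modulus $k$, and $K',E'$ for those of modulus $k'=\sqrt{1-k^2}$. Define
\be
\epsilon=\frac{1-k^2}{1+k^2},\qquad w=1-\bar\Phi^2,\qquad \rho=\frac{K'}{b},\qquad q=e^{-\pi K'/K}=e^{-4\pi\rho/L}.
\ee
The profile changes sign under $x\to x+L/2$ and has the imaginary period $2i\rho$. Its poles are $i\rho$ and the translates of $i\rho$ by multiples of $L/2$ and $2i\rho$. On the real axis $\epsilon\le w\le1$. The first integral $\bar\Phi'^2=w^2-\epsilon^2$ implies
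\be\label{wode}
w'^2=4(1-w)(w^2-\epsilon^2),\qquad w''=-6w^2+4w+2\epsilon^2 .
\ee
Integrating the first integral along the imaginary axis, where $\bar\Phi=ig$, gives
\be\label{rho}
\rho=\int_0^\infty\frac{dg}{\sqrt{(1+g^2)^2-\epsilon^2}} .
\ee
Hence $\rho$ decreases strictly with $k$ and tends to $\pi/2$ as $k\to1$.

Let $\av{\cdot}$ be the average over the circle. By (\ref{wode}), $\av{w^2}=\frac23\av w+\frac13\epsilon^2$, so the tension is
\be
T_p=\cE[\bar\Phi]=\frac L6\left(4\av w-\epsilon^2\right),\qquad \av w=1-b^2\left(1-\frac EK\right).
\ee
It is positive and continuous in $k$, with limits $\pi/\sqrt2$ at $k=0$ and $8/3$ at $k=1$.

The squared masses $M_n^2$ of the world-volume fields are the periodic eigenvalues of the Lam\'e operator
\be
H=-\frac{d^2}{dx^2}+U,\qquad U=V''(\bar\Phi)=4-6w .
\ee
On the circle this spectrum is discrete. By the oscillation theorem (\cite{cl}, ch.~8), $M_0^2<M_1^2\le M_2^2<M_3^2\le M_4^2<\cdots$, the eigenfunction $\psi_0$ has no zero, and $\psi_{2j-1},\psi_{2j}$ have exactly $2j$ zeros in $[0,L)$. The five lowest modes are the ones used in \cite{brito}:
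\be\label{five}
\begin{aligned}
\psi_0&\propto 6w-M_0^2, & M_0^2&=2-2\sqrt{1+3\epsilon^2},\\
\psi_1&\propto \cn\dn, & M_1^2&=0,\\
\psi_2&\propto \sn\dn, & M_2^2&=3(1-\epsilon),\\
\psi_3&\propto \sn\cn, & M_3^2&=3(1+\epsilon),\\
\psi_4&\propto M_4^2-6w,\qquad & M_4^2&=2+2\sqrt{1+3\epsilon^2}.
\end{aligned}
\ee
The elliptic functions have argument $bx$, and we normalize with positive constants.

For the other modes we use Hermite's product of two solutions (\cite{ww}, ch.~23). The same Lam\'e spectrum has been used to quantize kinks in finite volume \cite{mrsd,paw}. Put
\be\label{PR}
P=\left(3w-\frac\lambda2\right)^2+\frac34(\lambda-M_0^2)(\lambda-M_4^2),\qquad R(\lambda)=\prod_{n=0}^4(\lambda-M_n^2).
\ee
Expanded, $P=\lambda^2-3\lambda(1+w)+9(w^2-\epsilon^2)$, and (\ref{wode}) gives $P'''=4(U-\lambda)P'+2U'P$. Integrating once and fixing the constant at $x=0$ we get
\be\label{first}
\tfrac12PP''-\tfrac14P'^2+(\lambda-U)P^2=R .
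\ee
Let $\lambda>M_4^2$. Then $R>0$, and $P>0$ wherever $w$ is real. By (\ref{first}), the function
\be\label{bloch}
\Psi(x)=\sqrt{P(x)}\,e^{i\theta(x)},\qquad \theta(x)=\sqrt R\int_0^x\frac{dx'}{P(x')},
\ee
solves $H\Psi=\lambda\Psi$. Its quasi-momentum is $\kappa(\lambda)=\sqrt R\,\av{1/P}$.

Every real solution is a multiple of $\sqrt P\sin(\theta+\theta_0)$. It is periodic with $2j$ zeros exactly when $\kappa L=2\pi j$. Therefore all the remaining masses come in pairs,
\be\label{quant}
M_{2j-1}^2=M_{2j}^2=\lambda_j,\qquad \kappa(\lambda_j)=\kappa_j\equiv\frac{2\pi j}{L},\qquad j\ge3 .
\ee
Since $-2\le U\le4$, the min-max principle gives
\be\label{minmax}
\kappa_j^2-2\le\lambda_j\le\kappa_j^2+4 .
\ee
We choose the eigenfunctions as
\be\label{psij}
\psi_{2j-1}+i\psi_{2j}=\sqrt{\frac{2}{LQ_j}}\;\Psi\big|_{\lambda=\lambda_j},\qquad
Q_j=\av P=\lambda_j^2-3\lambda_j-6\epsilon^2-3(\lambda_j-2)\av w .
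\ee
They are orthonormal provided that $\int_0^L\Psi^2dx=0$, which we prove in the next section.

The expansion $\Phi=\bar\Phi+\sum_n\xi_n(y)\psi_n(x)$ now gives the full world-volume action,
\be
S_p=-\int d^{p+1}y\left\{T_p+\frac12\sum_{n=0}^\infty\partial_\mu\xi_n\,\partial^\mu\xi_n+\cV(\xi)\right\},
\ee
with the multiscalar tachyon potential
\be\label{pot}
\cV(\xi)=\cE\Big[\bar\Phi+\sum_n\xi_n\psi_n\Big]-T_p .
\ee

\section{The exact tachyon condensate}
\label{cond}

As observed in \cite{zw}, the vacuum $\Phi=1$ is the point of field space with coordinates
\be\label{vev}
\xi_n^*=\int_0^L dx\,\psi_n\,(1-\bar\Phi),
\ee
and there $T_p+\cV=0$ by construction. To control the truncation we need all of these integrals.

By (\ref{five}), the constant $1$ is a combination of $\psi_0$ and $\psi_4$ alone, with positive coefficients. Both modes have period $L/2$, so they are orthogonal to $\bar\Phi$. Thus $\xi_0^{*2}+\xi_4^{*2}=L$ and $M_0^2\xi_0^{*2}+M_4^2\xi_4^{*2}=L\av U$, which gives
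\be\label{xi04}
\xi^*_{0}=\left[\frac L2\left(1+\frac{3\av w-1}{\sqrt{1+3\epsilon^2}}\right)\right]^{1/2},\qquad
\xi^*_{4}=\left[\frac L2\left(1-\frac{3\av w-1}{\sqrt{1+3\epsilon^2}}\right)\right]^{1/2}.
\ee
For all other $n$ only $-\bar\Phi$ contributes to (\ref{vev}). It is odd under $x\to-x$ and under $x\to x+L/2$, so the only further fields that can condense are $\xi_{2j}$ with $j$ odd. For $j=1$ the integrals
\[
\int_0^{4K}\!\sn^2 z\,\dn z\,dz=\pi,\qquad
\int_0^{4K}\!\sn^2 z\,\dn^2 z\,dz=\frac{4}{3k^2}\left[(2k^2-1)E+(1-k^2)K\right]
\]
give
\be\label{xi2}
\xi_2^*=-\frac{\pi k^2}{2}\left[\frac{3b}{(2k^2-1)E+(1-k^2)K}\right]^{1/2}.
\ee
At $k^2=1/32$ these formulas give $\xi_0^*\simeq2.132$, $\xi_2^*\simeq-0.372$ and $\xi_4^*\simeq0.0359$, as in \cite{brito}.

For $j\ge3$ we adapt the contour that yields the Fourier series of $\sn$ (\cite{ww}, ch.~22). This requires the behavior of $\Psi$ at the pole and under the imaginary period. With $t=x-i\rho$,
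\be\label{laurent}
\bar\Phi=\frac{b}{\sn bt}=\frac1t+\frac t3+O(t^3),\qquad U=\frac6{t^2}+2+O(t^2).
\ee
The indices at $t=0$ are $-2$ and $3$. Since $U$ is even in $t$, there is one even and one odd Frobenius solution, with no logarithm. So $\Psi$ is meromorphic in the plane, and substitution in the equation gives
\be\label{psil}
\Psi=A\left[\frac1{t^2}+\frac{\lambda-2}{6}+O(t^2)\right]
\ee
for some constant $A$.

The logarithmic derivative $\varphi=\Psi'/\Psi=(\frac12P'+i\sqrt R)/P$ has periods $L/2$ and $2i\rho$. On the line $x=L/4+is$ the profile $\bar\Phi=kb/\dn(bs,k')$ is real and bounded, so $P>0$ there. Let $\av\cdot_v$ be the average over $0\le s\le2\rho$ on this line. Integrating $\varphi$ along it, we find
\be\label{mult}
\Psi(x+2i\rho)=e^{-2\sigma}\,\Psi(x),\qquad \sigma=\rho\sqrt R\,\av{1/P}_v>0 .
\ee

This determines $A$. We have $\Psi(x)\Psi(-x)=P(x)=9/t^4+\cdots$, while (\ref{mult}) gives $\Psi(-i\rho-t)=e^{2\sigma}\Psi(i\rho-t)$. Hence $A^2e^{2\sigma}=9$. On the segment from $0$ to $i\rho$ the function $w$ is real and $\theta$ is imaginary, so $\Psi>0$. There $t^2<0$, and therefore
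\be
A=-3e^{-\sigma}.
\ee

Now set $\lambda=\lambda_j$ and integrate around the rectangle with base $[-L/4,3L/4]$ and height $2\rho$. The vertical sides cancel by periodicity. The enclosed poles are $i\rho$ and $L/2+i\rho$, and $\Psi(x+L/2)=(-1)^j\Psi(x)$. By (\ref{psil}), $\Psi^2$ has no residues, so $(1-e^{-4\sigma})\int_0^L\Psi^2dx=0$. This proves the orthonormality of (\ref{psij}).

The residue of $\bar\Phi\Psi$ at $i\rho$ is $A[(\lambda-2)/6+1/3]=A\lambda/6$. For odd $j$ the second pole has the same residue, and we obtain
\be
(1-e^{-2\sigma})\int_0^L\bar\Phi\,\Psi\,dx=-2\pi i\,\lambda\,e^{-\sigma}.
\ee
Taking the imaginary part and writing $\sigma_j=\sigma(\lambda_j)$, we arrive at
\be\label{xij}
\xi^*_{2j}=\sqrt{\frac{2}{LQ_j}}\;\frac{\pi\lambda_j}{\sinh\sigma_j},\qquad j=3,5,7,\dots
\ee
None of these expectation values vanishes when $k>0$.

It remains to put $\sigma$ in a convenient form. Differentiate $\varphi'+\varphi^2=U-\lambda$ with respect to $\lambda$ and multiply by $P$. The result is $(P\,\partial_\lambda\varphi)'+2i\sqrt R\,\partial_\lambda\varphi=-P$. Its averages along the two periods give
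\be
\frac{d\kappa}{d\lambda}=\frac{\av P}{2\sqrt R},\qquad \frac{d\sigma}{d\lambda}=\frac{\rho\,\av P_v}{2\sqrt R}.
\ee
The first relation shows that (\ref{quant}) has a unique root. The formula for $\av P$ in (\ref{psij}) uses only (\ref{wode}), so it holds for both averages and for all $\lambda$. Moreover $\av w_v=1-b^2E'/K'$, and Legendre's relation gives
\be
\av w-\av w_v=b^2\left(\frac EK+\frac{E'}{K'}-1\right)=\frac{2\pi}{L\rho}.
\ee
Thus $d(\sigma-\rho\kappa)/d\lambda=3\pi(\lambda-2)/(L\sqrt R)$. On both paths $\sqrt R/P=\sqrt\lambda+O(\lambda^{-1/2})$, so $\sigma-\rho\kappa\to0$ as $\lambda\to\infty$. We conclude that
\be\label{beta}
e^{-2\sigma_j}=q^{\,j}e^{2\beta_j},\qquad q^{\,j}=e^{-2\rho\kappa_j},\qquad
\beta_j=\frac{3\pi}{L}\int_{\lambda_j}^\infty\frac{(s-2)\,ds}{\sqrt{R(s)}} .
\ee

The vacuum $\Phi=-1$ differs from this one only in the signs of $\xi_0^*$ and $\xi_4^*$. The tachyon kink found in \cite{brito} at $k=0$ therefore extends to all $k$. The solution $\Phi=\tanh y$ has $\xi_{0,4}=\xi^*_{0,4}\tanh y$ with every other field constant, and its tension is $T_{p-1}=\frac43(\xi_0^{*2}+\xi_4^{*2})=\frac43L$.

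\section{The multiscalar tachyon potential at finite level}
\label{level}

The level of $\xi_n$ is $\ell_n=M_n^2-M_0^2$. Let $X$ be the span of the modes with $\ell_n\le\ell$. We keep all their interactions, which is the maximal approximation of \cite{brito}. The uncanceled tension is then
\be
\Delta_\ell=T_p+\min_X\cV=\min_{\Phi\in\bar\Phi+X}\cE[\Phi].
\ee
The minimum exists because $\cE$ grows at infinity. We assume that $X$ contains the five modes (\ref{five}), which is true for every $k$ once $\ell\ge8$.

Let $J\ge3$ be the smallest odd $j$ for which $\psi_{2j}$ is omitted, and define
\be\label{Sigma}
r=-\sum_{j\ge J,\ \rm odd}\xi_{2j}^*\psi_{2j},\qquad
\Sigma=\frac12\sum_{j\ge J,\ \rm odd}(\lambda_j+6)\,\xi_{2j}^{*2}.
\ee
The function $r$ is the part of $\bar\Phi$ orthogonal to $X$. Since $1\in X$, the allowed configurations are $\Phi=1+u$ with $u\in r+X$. By (\ref{xij}) we have $r\neq0$, so neither vacuum is allowed and $\Delta_\ell>0$.

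We use two estimates. The first follows from the Green function of $-d^2/dx^2+m^2$ and the Cauchy--Schwarz inequality:
\be\label{sob}
\max u^2\le\frac{\coth(mL/2)}{2m}\int_0^L(u'^2+m^2u^2)\,dx .
\ee
The second concerns the quadratic form at the vacuum, $G[u]=\int(u'^2+4u^2)$. Since $G[u]=\int u(H+6w)u$ and $\epsilon\le w\le1$,
\be\label{sandwich}
\int u\,(H+6\epsilon)\,u\le G[u]\le\int u\,(H+6)\,u .
\ee
Both outer forms are diagonal in the sphaleron modes. The left one is nonnegative in spite of the tachyon, because $M_0^2+6\epsilon=2(1+3\epsilon-\sqrt{1+3\epsilon^2})>0$.

For an upper bound take $u=r$. This function changes sign under $x\to x+L/2$, so $\int r^3=0$ and
\be
\cE[1+r]=\frac12G[r]+\frac12\int r^4 .
\ee
By (\ref{sandwich}), $G[r]\le2\Sigma$. Then (\ref{sob}) with $m=2$ gives $\max r^2\le\Sigma$, and $\lambda_j>4$ gives $\int r^2\le\Sigma/5$. Hence $\Delta_\ell\le\Sigma+\Sigma^2/10$.

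For a lower bound let $\Phi$ be a global minimizer. We have $(\Phi^2-1)^2\ge(|\Phi|-1)^2$ and $\coth(L/2)<1.03$. So (\ref{sob}) with $m=1$ gives
\be\label{delta}
\delta\equiv\max\big||\Phi|-1\big|\le1.02\sqrt{\Delta_\ell}\,.
\ee
Suppose that $\Delta_\ell\le\Sigma$ and $1.02\sqrt\Sigma<1$, since otherwise the lower bound below is trivial. Then $\Phi$ has no zero. The $Z_2$ symmetry $\Phi(x)\to-\Phi(x+L/2)$ preserves $\cE$ and $\bar\Phi+X$, so we may take $\Phi=1+u$ with $|u|\le\delta$. It follows that
\be
\Delta_\ell=\frac12\int\left[u'^2+4u^2\Big(1+\frac u2\Big)^2\right]\ge\frac{1-\delta}{2}\,G[u]
\ge\frac{1-\delta}{2}\sum_{j\ge J,\ \rm odd}(\lambda_j+6\epsilon)\,\xi_{2j}^{*2}.
\ee
In the last step we used (\ref{sandwich}) and dropped the nonnegative contribution of the modes in $X$. The ratio $(\lambda+6\epsilon)/(\lambda+6)$ increases with $\lambda$. We have thus proved, for every $0<k<1$ and every such truncation,
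\be\label{bounds}
\frac{\lambda_J+6\epsilon}{\lambda_J+6}\left(1-1.02\sqrt\Sigma\right)\;\le\;\frac{\Delta_\ell}{\Sigma}\;\le\;1+\frac{\Sigma}{10}\,.
\ee

The same estimates describe the minima. If $\Sigma\le1/10$, then (\ref{delta}) gives $\delta<1/3$. On the convex set $\Phi>2/3$ we have $V''>2/3$, so $\cE$ is strictly convex there. The truncated potential therefore has exactly two global minima, exchanged by $Z_2$, and neither carries a tachyon. At the positive one, $\sum_n(\xi_n-\xi_n^*)^2=\int u^2\le\Delta_\ell$. By uniqueness this minimum is invariant under $x\to L/2-x$, which justifies dropping $\xi_1$ and $\xi_3$ as was done in \cite{brito}.

We now evaluate (\ref{bounds}) at high level, with all error terms uniform in $k$. Recall that $L>\sqrt2\,\pi$ and $\rho>\pi/2$. For large $\kappa_j$, eqs.~(\ref{minmax}), (\ref{psij}) and (\ref{beta}) give $\lambda_j=\kappa_j^2+O(1)$, $Q_j=\lambda_j^2[1+O(\kappa_j^{-2})]$ and $\beta_j=O(1/\kappa_j)$. Hence
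\be
\frac12(\lambda_j+6)\,\xi_{2j}^{*2}=\frac{4\pi^2}{L}\,\kappa_j^2\,q^{\,j}\left[1+O(1/\kappa_j)\right].
\ee
Write $j=J+2n$ and $\nu=4\pi/L$, so that $\kappa_j=\kappa_J+n\nu$ and $q=e^{-\rho\nu}$. With the normalized weights $(1-q^2)q^{2n}$, the means of $n\nu$ and $(n\nu)^2$ are
\be
\frac{\nu q^2}{1-q^2}\le\frac1{2\rho},\qquad \frac{\nu^2q^2(1+q^2)}{(1-q^2)^2}\le\frac{1}{2\rho^2}.
\ee
So the mean of $\kappa_j^2$ is $\kappa_J^2[1+O(1/\kappa_J)]$, and $\Sigma$ equals the right side of
\be\label{law}
\Delta_\ell=F(k)\,\kappa_J^2\,e^{-2\rho\kappa_J}\left[1+O(1/\kappa_J)\right],\qquad F(k)=\frac{4\pi^2}{L(1-q^2)}.
\ee
Here $F=\pi\nu/(1-e^{-2\rho\nu})\le1+\pi\nu<10$. Thus $\Sigma$ is exponentially small, uniformly in $k$, and (\ref{bounds}) gives $\Delta_\ell/\Sigma=1+O(\kappa_J^{-2})$. This proves (\ref{law}) as $\kappa_J\to\infty$, uniformly in $0<k<1$.

Next we find the worst case at a given level. Since $\lambda_J>\ell+M_0^2>\ell-2$, eq.~(\ref{minmax}) gives $\kappa_J>\sqrt{\ell-6}$. The function $\kappa^2e^{-2\rho\kappa}$ decreases for $\kappa>2/\pi$, so
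\be
\frac{\Delta_\ell}{T_p}\le\frac{F}{T_p}\,e^{-(2\rho-\pi)\sqrt{\ell-6}}\;\ell\,e^{-\pi\sqrt\ell}\left[1+O(\ell^{-1/2})\right].
\ee
The ratio $F/T_p$ is bounded and tends to $3/8$ as $k\to1$. On any interval $k\le k_0<1$ the first exponential tends to zero uniformly, by (\ref{rho}). This gives the upper bound in (\ref{main}).

For the lower bound, fix a large $\ell$ and let $k\to1$. The mode with $j=J-2$ is retained, so $\kappa_J\le\sqrt{\ell+2}+\nu$. Since $\nu\to0$ and $\rho\to\pi/2$, eq.~(\ref{law}) gives
\be
\liminf_{k\to1}\frac{\Delta_\ell}{T_p}\ge\frac38\,\ell\,e^{-\pi\sqrt\ell}\left[1+O(\ell^{-1/2})\right].
\ee
This completes the proof of (\ref{main}).

Finally we let $k\to0$ with $J$ fixed. Up to relative errors $O(k^2)$ we have $\epsilon=1$, $U=-2$, $L=\sqrt2\,\pi$, $T_p=L/2$ and $q=k^2/16$. To the same accuracy,
\be
\lambda_J=2(J^2-1),\qquad \frac{\lambda_J^2}{Q_J}=\frac{J^2-1}{J^2-4},
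\ee
and $R(s)=s^2(s-6)^2(s+2)$ for $s\ge\lambda_J$. The substitution $s=2(z^2-1)$ in (\ref{beta}) gives
\be
\beta_J=\int_J^\infty\left(\frac1{z^2-1}+\frac2{z^2-4}\right)dz+O(k^2)=\frac12\ln\frac{(J+1)(J+2)}{(J-1)(J-2)}+O(k^2).
\ee
The terms of $\Sigma$ with $j>J$ are bounded by a constant times $j^2q^j$, so they give a relative correction $O(k^4)$. Both sides of (\ref{bounds}) are $1+O(k^2)$. Therefore
\be\label{smallk}
\frac{\Delta_\ell}{T_p}=8\,(J^2+2)\left(\frac{J+1}{J-2}\right)^2\left(\frac k4\right)^{2J}\left[1+O(k^2)\right].
\ee
The five-field potential has $J=3$ and leaves the fraction $\frac{11}{32}k^6$. Adding the next pair of fields reduces it to $\frac{27}{32768}k^{10}$.

This accounts for the numbers reported in \cite{brito}. For $k^2=\frac14,\frac18,\frac1{16}$ the fractions left there are $5.0\times10^{-3}$, $6.2\times10^{-4}$ and $7.3\times10^{-5}$, while $\frac{11}{32}k^6$ equals $5.4\times10^{-3}$, $6.7\times10^{-4}$ and $8.4\times10^{-5}$. At $k^2=\frac1{32}$ the reported value is $2.6\times10^{-5}$ and our leading term is $1.0\times10^{-5}$. The difference has the size of the rounding of the couplings in \cite{brito}. Replacing $|M_0^2|/2\simeq0.909812$ by $232/255$ already shifts the ratio by $1.7\times10^{-5}$.

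\section{Tachyon condensation for polynomial potentials}
\label{poly}

The exponent in (\ref{law}) contains the distance $\rho$ from the real axis to the poles of the profile. We now show that this feature does not depend on solvability. A similar link between analyticity and convergence is known for plane-wave truncations \cite{ckl}. The difficulty here is that the basis functions are in general singular at the same points as the profile, so fast decay of the coefficients does not by itself continue the profile to a wider strip.

Let $V=v\Phi^d+\cdots$ be a real polynomial of degree $d\ge3$. We assume that it has a vacuum $\Phi_0$ with $V(\Phi_0)=V'(\Phi_0)=0$ and $V''(\Phi_0)>0$. It need not be bounded below, so the cubic model is included. Let $\bar\Phi$ be any nonconstant real $L$-periodic solution of $\bar\Phi''=V'(\bar\Phi)$. Let $|{\rm Im}\,x|<\rho$, with $0<\rho\le\infty$, be the widest strip in which it is holomorphic.

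We define $T_p$, $U$, $H$, $\psi_n$, $\ell_n$, $X$ and $\cV$ as before, and $\xi_n^*=\int\psi_n(\Phi_0-\bar\Phi)$. The norm $\|\xi\|^2=\sum(1+\ell_n)\xi_n^2$ is equivalent to the $H^1$ norm of $\sum\xi_n\psi_n$. The $(\ell,I)$ approximation keeps the fields with $\ell_n\le\ell$ and the monomials whose levels add up to at most $I$. We shall prove three statements.
\begin{enumerate}
\item[(i)] The width $\rho$ is finite, and infinitely many $\xi_n^*$ are nonzero.
\item[(ii)] There is a ball $B$ about $\xi^*$ such that, for all large $\ell$ and all $I\ge2\ell$, the $(\ell,I)$ potential has exactly one critical point in $B$. It is a local minimum. For every $a<\rho$ it lies within $O(e^{-a\sqrt\ell})$ of $\xi^*$ and cancels the tension up to $O(e^{-2a\sqrt\ell})$.
\item[(iii)] If all interactions are kept, the uncanceled tension $\Delta_\ell$ at this minimum is positive, and
\be\label{sharp}
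\limsup_{\ell\to\infty}\frac{\ln\Delta_\ell}{\sqrt\ell}=-2\rho .
\ee
\end{enumerate}
Below, the constants $C,c>0$ may depend on $V$, $\bar\Phi$ and the fixed parameters $a,h,\tau$, but on nothing else.

We first bound the modes. For large $n$, min-max gives $M_n=\pi n/L+O(1)=\sqrt{\ell_n}+O(1)$. Consider $N=|\psi_n|^2+|\psi_n'|^2/M_n^2$, whose integral over the circle is bounded in $n$. By the eigenvalue equation, its logarithmic derivative has modulus at most $|U|/M_n$ along the real axis, and at most $2M_n+|U|/M_n$ along vertical lines. Hence
\be\label{growth}
|\psi_n(x)|\le C\,e^{h\sqrt{\ell_n}}\qquad\text{for }|{\rm Im}\,x|\le h<\rho .
\ee

Next we show that, for $0<a<\rho$,
\be\label{decay}
|\xi_n^*|\le C\,e^{-a\sqrt{\ell_n}} .
\ee
We use exponential weights in momentum space, in the manner of Combes and Thomas \cite{ct}. Let hats denote Fourier coefficients, with $\kappa_m=2\pi m/L$. By analyticity, the coefficients of $U$ and of $\Phi_0-\bar\Phi$ are summable against $e^{a|\kappa_m|}$. For $\psi=\psi_n$ and $M=M_n\ge1$ we have
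\be
(\kappa_m^2-M^2)\,\hat\psi_m=-\sum_{m'}\hat U_{m-m'}\,\hat\psi_{m'} .
\ee
Put $z_m=e^{a\max(M-|\kappa_m|,0)}|\hat\psi_m|$, which is square summable. The weights at $m$ and $m'$ differ by a factor at most $e^{a|\kappa_{m-m'}|}$. If $\big||\kappa_m|-M\big|\ge1$ then $|\kappa_m^2-M^2|\ge M$, and otherwise the weight is at most $e^a$. Young's inequality gives $\|z\|_2\le C+C\|z\|_2/M$, so $\|z\|_2$ is bounded for large $M$. Thus $|\hat\psi_m|\le Ce^{-aM}e^{a|\kappa_m|}$, and Parseval's identity gives (\ref{decay}).

We now show that (\ref{decay}) cannot be improved. The first integral reads $\bar\Phi'^2=2[V(\bar\Phi)-e_0]$ with $e_0$ constant. So $H$ maps polynomials $Y(\bar\Phi)$ to polynomials,
\be
Y\longmapsto-2(V-e_0)\,Y''-V'Y'+V''Y .
\ee
On a monomial this is
\be
\Phi^s\longmapsto-v\,(2s-d)(s+d-1)\,\Phi^{s+d-2}+\text{lower powers}.
\ee
For $s=1+i(d-2)$ with $i=0,1,\dots$ we have $|2s-d|=|2i-1|(d-2)\ge(2i+1)/3$ and $s+d-1\ge i+1$. Hence $H^m(\Phi_0-\bar\Phi)=Y_m(\bar\Phi)$, where $Y_m$ has degree $1+m(d-2)$ and its leading coefficient $\gamma_m$ obeys
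\be\label{lead}
|\gamma_m|\ge(|v|/6)^m\,(2m)!\,.
\ee

Suppose that (\ref{decay}) holds for some $a>0$, not necessarily less than $\rho$. Choose $0\le h<\min(a,\rho)$ and $0<\tau<a-h$. By (\ref{growth}), the expansion $Y_m(\bar\Phi)=\sum_nM_n^{2m}\xi_n^*\psi_n$ continues analytically to $|{\rm Im}\,x|\le h$. Using $|M_n|^{2m}\le(2m)!\,\tau^{-2m}e^{\tau|M_n|}$, we find there
\be\label{Yup}
|Y_m(\bar\Phi(x))|\le C\,(2m)!\,\tau^{-2m}.
\ee
The image of this closed strip under $\bar\Phi$ is compact and connected. Let $D_h$ be its diameter. Such a set has logarithmic capacity at least $D_h/4$, so a monic polynomial of degree $s$ reaches modulus at least $(D_h/4)^s$ on it (\cite{ransford}, ch.~5). Combine this with (\ref{lead}) and (\ref{Yup}), take $m$th roots, and let $m\to\infty$ and then $\tau\to a-h$. We obtain
\be\label{diam}
\left(\frac{D_h}{4}\right)^{d-2}\le\frac{6}{|v|\,(a-h)^2}.
\ee

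If $\rho$ were infinite, we could take $h=0$ and $a\to\infty$, and $\bar\Phi$ would be constant. So $\rho$ is finite. If (\ref{decay}) held with $a>\rho$, letting $h\to\rho$ in (\ref{diam}) would show that $\bar\Phi$ is bounded in the open strip. By the first integral, so is $\bar\Phi'$. Cauchy's existence theorem would then continue $\bar\Phi$ to discs of a fixed radius about every point of the strip, contradicting the definition of $\rho$. Thus (\ref{decay}) fails for every $a>\rho$. In particular the expansion does not terminate, and (i) follows.

To prove (ii), write the tension plus the $(\ell,I)$ potential as $\cE-W$ on $X$, where $W$ is the sum of the discarded monomials. Both $\cE$ and its gradient vanish at $\xi^*$. Since $V''(\Phi_0)>0$, there is a ball $B$ about $\xi^*$ on which the Hessian of $\cE$ lies between $c$ and $C$ in our norm. Let $\xi^\ell$ be the projection of $\xi^*$ on $X$. For $a<\rho$, eq.~(\ref{decay}) with a slightly larger exponent gives
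\be\label{tail}
\sum_ne^{a\sqrt{\ell_n}}\,|\xi_n^*|\le C,\qquad t_\ell\equiv\|\xi^*-\xi^\ell\|\le C\,e^{-a\sqrt\ell}.
\ee

No mass term is discarded, because $I\ge2\ell$. The higher couplings are uniformly bounded, by (\ref{growth}) with $h=0$. The Cauchy--Schwarz inequality gives
\be
\sum_n|\xi_n|\le C\|\xi\|,\qquad \sum_{\ell_n>s}|\xi_n|\le C\,s^{-1/4}\|\xi\| .
\ee
Each monomial in $W$ contains a field of level above $2\ell/d$. So the Hessian of $W$ is $O(\ell^{-1/4})$ on $B\cap X$, and $\cE-W$ is uniformly convex there for large $\ell$.

Every retained field satisfies $\sqrt{\ell_n}\ge\ell_n/\sqrt\ell$. In a discarded monomial the square roots of the levels therefore add up to more than $2\sqrt\ell$. They add up to more than $\sqrt\ell$ if one factor is removed. With (\ref{tail}) we find, at the point $\xi^\ell$,
\be
|\cE|+|W|\le C\,e^{-2a\sqrt\ell},\qquad \|\nabla\cE\|+\|\nabla W\|\le C\,e^{-a\sqrt\ell}.
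\ee
By uniform convexity, $\cE-W$ has a unique critical point in $B\cap X$, which is a minimum. Its distance from $\xi^\ell$ is at most a constant times the gradient. Its value differs from that at $\xi^\ell$ by at most a constant times the squared gradient. This proves (ii).

If $W=0$, convexity also gives $\Delta_\ell\ge c\,t_\ell^2$, which is positive by (i). If the upper limit in (\ref{sharp}) were below $-2\rho$, we would have $t_\ell\le Ce^{-a\sqrt\ell}$ for some $a>\rho$. Since $|\xi_n^*|\le t_\ell$ whenever $\ell<\ell_n$, eq.~(\ref{decay}) would hold with this $a$, which we have excluded. Together with (ii), this proves (iii).

\section{Conclusions}
\label{conclu}

We have determined the condensate of all the fields on the $\phi^4$ sphaleron and bounded the depth of the truncated tachyon potential from both sides. For $k>0$ no finite level cancels the tension completely, but the level expansion converges to complete cancellation uniformly in the size of the circle. The error is given by (\ref{law}) at high level and by (\ref{smallk}) on small circles. Both laws are governed by the distance $\rho$ to the poles of the profile. The exact cancellation found in \cite{brito} is the limit in which these poles move off to infinity. Convergence survives on large circles because $\rho$ never falls below $\pi/2$.

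The same distance fixes the exponent for every polynomial potential with a nondegenerate vacuum. In that generality we have obtained the upper limit (\ref{sharp}) for each fixed profile, but not a prefactor. Some restriction on the potential is necessary, since the expansion terminates in the logarithmic model of \cite{mz}. Our proofs use the locality of the interaction and the fact that only $O(\sqrt\ell)$ fields lie below level $\ell$. Neither property holds in string field theory, so they do not settle the convergence of level truncation there.

\end{document}
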